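\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Short Polynomials Vanishing on Tensors of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-zero polynomial vanishing on the tensors of order $d$ and rank at most $r$ has at least $((r+1)!)^{1/(d-1)}$ terms. Hence, for fixed $d$ and large formats, the shortest such polynomial has $r^{\Theta(r)}$ terms. A lower bound of the same order holds in every system of linear coordinates, and for symmetric and alternating tensors. We also obtain a superexponential bound which does not depend on $d$, and answer a question of Draisma, Kahle and Wiersig on the shortest polynomials vanishing on a linear subspace.
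\end{abstract}

\section{Introduction}

The equations of tensors of bounded rank, in contrast with those of matrices, are largely unknown, and finding them is a central difficulty in algebraic complexity theory (see \cite{L}). It is thus of interest to know how simple such equations can be. One of the most basic measures of simplicity is the number of terms.

The problem of finding the shortest polynomial vanishing on a given variety was put forward by Kahle and Wiersig \cite{KW}. For arbitrary ideals, even the existence of a trinomial is undecidable, as Boege, Hofer and Kahle \cite{BHK} recently showed. For matrices of rank at most $r$, Kahle and Wiersig proved that more than $(r+1)!/2$ terms are needed. Subsequently, Draisma, Kahle and Wiersig \cite{DKW} obtained the exact answer $(r+1)!$, and treated skew-symmetric matrices as well. Their proof rests on a description of the shortest polynomials vanishing on a very general linear subspace, and they asked whether this description holds on a Zariski open set of subspaces \cite[Remark~2.3]{DKW}.

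For tensors of higher order, the minors of a flattening still give equations with $(r+1)!$ terms. The lower bound does not carry over, however. There are many more equations, and appending an arbitrary slice to a tensor, unlike appending a row to a matrix, may raise the rank by more than one. The best lower bound known to us is of order $2^r$. It comes from the halving arguments used in polynomial identity testing \cite{SV,FSV,MS}.

In this paper, we determine the order of growth for tensors of any fixed order $d$. We show that every non-zero polynomial vanishing on the tensors of rank at most $r$ has at least $((r+1)!)^{1/(d-1)}$ terms (Theorem~\ref{T:tensor}), whatever its degree, the format and the characteristic. Next, we prove the bound $r^{(1/(d-1)-o(1))r}$ for the secant varieties of any cone parametrised by forms of degree $d$, in any linear coordinates, under a mild condition on the characteristic. For multilinear parametrisations we also get the bound $(\log r)^{(1-o(1))r}$, independently of $d$ (Theorem~\ref{T:secant}). Finally, we answer the question of \cite{DKW} affirmatively (Theorem~\ref{T:open}).

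Examples~\ref{E:plane} and~\ref{E:Hankel} show that some of our hypotheses cannot be dropped. We do not determine the exact minimum for $d\geq 3$; see Remark~\ref{R:final}.

Section~\ref{S:prelim} fixes our notation. In Section~\ref{S:subspace}, we prove the inequality on which all our results depend, and apply it to linear subspaces. In Section~\ref{S:secant}, we construct suitable subspaces inside secant varieties and deduce the lower bounds.

\section{Preliminaries}\label{S:prelim}

Throughout, $\F$ is an algebraically closed field. We put $p=\Char(\F)$ if this is positive, and $p=1$ otherwise. The coordinate functions on $\F^N$ are $y_1,\dotsc,y_N$. A property holds for a \emph{general} point if it holds on a dense Zariski open set.

\subsection{Terms of polynomials}

The \emph{support} of a polynomial $f$ is the set of monomials occurring in it, and $\ell(f)$ denotes the size of the support. We call $f$ \emph{reduced} if it is not divisible by any variable and at least one of its partial derivatives is non-zero.

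\begin{Lemma}\label{L:reduce}
Let $X\subseteq\F^N$ be the image of an affine space under a polynomial map. Suppose that $0\in X$ and that no coordinate vanishes identically on $X$. If $f\neq0$ vanishes on $X$, then $f=ug^{p^e}$, where $u$ is a monomial, $e\geq0$, and $g$ is a reduced polynomial vanishing on $X$. Moreover, $\ell(g)=\ell(f)$.
\end{Lemma}

\begin{proof}
The ideal of $X$ is prime, and contains no variable and no non-zero constant. If a variable divides $f$, we divide by it. If all partial derivatives of $f$ are zero, then $p>1$ and $f$ is a $p$th power, and we take its $p$th root. Each operation preserves $\ell(f)$ and the vanishing on $X$, and lowers the degree. So the process ends with a reduced polynomial.
\end{proof}

\subsection{Cones and tensors}\label{SS:cones}

A \emph{cone of degree $d\geq 1$} is the image $Y$ of a map $\varphi=(\varphi_1,\dotsc,\varphi_N)\colon\F^n\to\F^N$, where $\varphi_1,\dotsc,\varphi_N$ are linearly independent forms of degree $d$ in parameters $a_1,\dotsc,a_n$. Thus $Y$ is closed under scalar multiplication and spans $\F^N$. We write
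\begin{gather*}
rY=Y+\dotsb+Y\quad(r\text{ summands}),\qquad 0Y=\{0\}.
\end{gather*}
The closure of $rY$ is the affine $r$th secant variety of $Y$.

The cone is \emph{multilinear} if each parameter occurs in each $\varphi_i$ with exponent at most~$1$. It is \emph{admissible} if it is multilinear, or if $\Char(\F)=0$, or if $\Char(\F)>d$. These properties are unaffected by an invertible linear change of coordinates on $\F^N$.

The tensors $v_1\otimes\dotsb\otimes v_d$ form a multilinear cone $Y$ of degree $d$ in $\F^{n_1}\otimes\dotsb\otimes\F^{n_d}$, and $rY$ is the set of tensors of \emph{order} $d$ and \emph{rank} at most $r$. The \emph{standard coordinates} are the entries of the tensor. We regard such a tensor as a sequence of $n_1$ \emph{slices}, each a tensor of order $d-1$.

In the same way, the monomials of degree $d$ parametrise the symmetric tensors of rank at most one. The maximal minors of a generic matrix with $d$ rows parametrise the decomposable alternating tensors, and this cone is multilinear.

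\subsection{Independent coordinates}

\begin{Definition}
Let $h\geq0$. A subspace $W\subseteq\F^N$ is \emph{$h$-free} if every set of at most $h$ coordinate functions is linearly independent on $W$.
\end{Definition}

\begin{Lemma}\label{L:free}\hfill
\begin{enumerate}
\item[$(i)$] If $W$ is $h$-free and $h\geq1$, then $W\cap\{y_j=0\}$ is an $(h-1)$-free subspace of $\{y_j=0\}\cong\F^{N-1}$.
\item[$(ii)$] The span of $h$ general tensors of rank one is $h$-free in the standard coordinates.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any $h-1$ or fewer of the other coordinates are, together with $y_j$, independent on $W$. This gives part (i). For part (ii), the independence of a given set of at most $h$ coordinates is an open condition on the $h$ tensors. It holds when the corresponding standard basis tensors are among them, and there are finitely many such sets.
\end{proof}

\subsection{Two known results}

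The following results are needed only for Lemma~\ref{L:degree} and Theorem~\ref{T:open}. A \emph{very general} subspace is one which avoids a certain countable union of proper closed subsets of the Grassmannian; we may have to extend $\F$ to find one.

\begin{Proposition}[{\cite[Proposition~2.1]{DKW}}]\label{P:DKW}
Let $r\geq2$ and let $U$ be a very general $r$-dimensional subspace of $\F^N$. A non-zero polynomial $f$ vanishing on $U$ has at least $r+1$ terms. Equality holds if and only if $f=uL^{p^e}$, where $u$ is a monomial, $e\geq0$, and $L$ is a linear form with $r+1$ terms which vanishes on $U$.
\end{Proposition}

\begin{Theorem}[Mason--Stothers, see \cite{Ma}]\label{T:MS}
Let $A_0,A_1,A_2\in\F[s]$ be non-zero and pairwise coprime, with $A_0+A_1+A_2=0$. If their derivatives are not all zero, then each $\deg A_i$ is less than the number of distinct roots of $A_0A_1A_2$.
\end{Theorem}

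\section{Subspaces}\label{S:subspace}

\subsection{A binomial bound}

The main theorem of this section is the following. Its proof divides the terms of a polynomial between a restriction and a derivative. Dividing by a variable and then differentiating is a classical device, used by Haj\'os \cite{H} to bound the multiplicities of roots of sparse univariate polynomials.

\begin{Theorem}\label{T:binomial}
Let $h\geq0$ and $k\geq1$. Let $W\subseteq\F^N$ be an $h$-free subspace and $Y\subseteq\F^N$ a cone. If $f\neq0$ vanishes on $W+(k-1)Y$, then
\begin{gather*}
\ell(f)\geq\binom{h+k}{k}.
\end{gather*}
\end{Theorem}

\begin{proof}
We use induction on $h+k$. The case $h=0$ is trivial, so let $h\geq1$ and put $X=W+(k-1)Y$. No coordinate vanishes identically on $W\subseteq X$, so by Lemma~\ref{L:reduce} we may assume that $f$ is reduced. Choose $j$ with $\partial f/\partial y_j\neq0$, and let
\begin{gather*}
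f_0=f|_{y_j=0},\qquad f_1=\partial f/\partial y_j.
\end{gather*}
Both are non-zero. The terms of $f_0$ are the terms of $f$ not involving $y_j$, and the terms of $f_1$ come from distinct terms of $f$ involving $y_j$. Thus
\begin{gather}\label{eq:split}
\ell(f)\geq\ell(f_0)+\ell(f_1).
\end{gather}

We first bound $\ell(f_0)$. Choose $w\in W$ with $y_j(w)=1$, and let $\pi(x)=x-y_j(x)w$. This is a linear projection onto $H=\{y_j=0\}$. The subspace $\pi(W)=W\cap H$ is $(h-1)$-free by Lemma~\ref{L:free}(i). If $\varphi$ parametrises $Y$, then $\pi(Y)$ is parametrised by the linearly independent forms $\varphi_i-y_i(w)\varphi_j$ with $i\neq j$, so it is a cone in $H$. Since $X+W=X$, we have
\begin{gather*}
\pi(W)+(k-1)\pi(Y)=\pi(X)\subseteq X\cap H,
\end{gather*}
and $f_0$ vanishes on this set. By induction, $\ell(f_0)\geq\binom{h+k-1}{k}$.

Next, we claim that $\ell(f_1)\geq\binom{h+k-1}{k-1}$. This is clear if $k=1$. If $k\geq2$, take $x\in W+(k-2)Y$ and $v\in Y$. Then $f(x+sv)=0$ for all $s\in\F$, so the derivative of $f$ at $x$ in the direction $v$ is zero. As $Y$ spans $\F^N$, it follows that $f_1(x)=0$. Hence $f_1$ vanishes on $W+(k-2)Y$, and the claim holds by induction.

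The theorem now follows from \eqref{eq:split} and Pascal's rule.
\end{proof}

Taking $k=1$ and $Y=\F^N$, we find the length of the shortest polynomial vanishing on an arbitrary subspace.

\begin{Corollary}\label{C:girth}
A non-zero polynomial vanishing on an $h$-free subspace has at least $h+1$ terms. Consequently, for any proper subspace $W$, the least number of terms of a non-zero polynomial vanishing on $W$ is attained by a linear form.
\end{Corollary}

\begin{proof}
The first statement is Theorem~\ref{T:binomial}. If the shortest non-zero linear form vanishing on $W$ has $m$ terms, then $W$ is $(m-1)$-free, which gives the second.
\end{proof}

\subsection{The case of equality}

The lower bound in Proposition~\ref{P:DKW} therefore holds for every $r$-free subspace. The description of equality does not.

\begin{Example}\label{E:plane}
Let $\Char(\F)\neq2$. The plane $\{(s+t,s-t,s,t)\colon s,t\in\F\}$ in $\F^4$ is $2$-free, and the trinomial $y_1y_2-y_3^2+y_4^2$ vanishes on it.
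\end{Example}

However, exceptions of this kind have bounded degree.

\begin{Lemma}\label{L:degree}
Let $r\geq2$ and let $U\subseteq\F^N$ be $r$-free. If $g$ is reduced, vanishes on $U$ and has $r+1$ terms, then $g$ is homogeneous of degree less than $N$.
\end{Lemma}

\begin{proof}
Every homogeneous component of $g$ vanishes on $U$. By Corollary~\ref{C:girth}, there is only one, of degree $\delta\geq1$ say. For each $j$, the polynomial $g|_{y_j=0}$ is non-zero and vanishes on an $(r-1)$-free subspace, so it has at least $r$ terms. Hence each variable occurs in at most one term of $g$.

Write $g=M_0+\dotsb+M_r$ as the sum of its terms, where $M_0$ has a non-zero partial derivative. Choose one variable from each of $M_3,\dotsc,M_r$ and set these $r-2$ variables to zero. By Lemma~\ref{L:free}(i), this cuts out a subspace $U'$ of $U$ which is $2$-free in the remaining coordinates, and $M_0+M_1+M_2$ vanishes on $U'$.

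For general $a,b\in U'$, the remaining coordinates of $a+sb$ are polynomials in $s$ of degree one with pairwise distinct roots. So $A_i=M_i(a+sb)$, for $i=0,1,2$, are pairwise coprime polynomials of degree $\delta$ with sum zero, and they have at most $N$ distinct roots in all. Some exponent in $M_0$ is non-zero in $\F$. It is the multiplicity of a root of $A_0$, so the derivative of $A_0$ is non-zero. Theorem~\ref{T:MS} now gives $\delta<N$.
\end{proof}

We can now answer the question in \cite[Remark~2.3]{DKW}.

\begin{Theorem}\label{T:open}
Let $2\leq r\leq N$. The conclusions of Proposition~$\ref{P:DKW}$ hold for all $U$ in a dense open subset of the Grassmannian $\Gr_r(\F^N)$.
\end{Theorem}

\begin{proof}
Let $S$ be a set of $r+1$ monomials of equal degree less than $N$. The subspaces on which the members of $S$ are linearly dependent form a closed subset $Z_S$ of $\Gr_r(\F^N)$. Let $\Omega$ consist of the $r$-free subspaces which lie in no $Z_S$ that is a proper subset of $\Gr_r(\F^N)$. There are finitely many sets $S$, so $\Omega$ is open and dense.

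Let $U\in\Omega$. The lower bound holds by Corollary~\ref{C:girth}, and the polynomials $uL^{p^e}$ clearly attain it. Conversely, suppose that $f$ vanishes on $U$ and has $r+1$ terms. Write $f=ug^{p^e}$ as in Lemma~\ref{L:reduce}, and let $S$ be the support of $g$. By Lemma~\ref{L:degree}, $S$ is one of the sets above. Since $U\in Z_S\cap\Omega$, the set $Z_S$ is the whole Grassmannian, and this remains so over any extension field.

Thus some non-zero polynomial with support contained in $S$ vanishes on a very general subspace. By Proposition~\ref{P:DKW}, its support is all of $S$ and has the form $\{u'y_i^{p^{e'}}\colon i\in I\}$, with $u'$ a monomial. As $g$ is reduced, $u'=1$ and $p^{e'}=1$. Hence $g$ is a linear form.
\end{proof}

\section{Secant varieties}\label{S:secant}

To apply Theorem~\ref{T:binomial}, we need $h$-free subspaces with $h$ large. We obtain them in two ways: from the slices of a tensor, and from the tangent spaces of a cone.

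\subsection{Slices}

In this subsection we use the standard coordinates. Following the row expansion in the proof of \cite[Theorem~3.1]{DKW}, we write a tensor of order $d\geq2$ as $(A,Z)$, where $Z$ is its last slice and $A$ consists of the other slices. A non-zero polynomial $f$ in the entries is then uniquely of the form
\begin{gather}\label{eq:slice}
f(A,Z)=\sum_{M\in\M}f_M(A)\,M(Z),
\end{gather}
where $\M$ is a set of monomials and each $f_M$ is non-zero. Note that $\ell(f)=\sum_{M\in\M}\ell(f_M)$.

\begin{Proposition}\label{P:slice}
Suppose that $f$ vanishes on the tensors of rank at most $r$, but that some $f_M$ does not. Let $h$ be least such that some $f_M$ does not vanish on the tensors of rank at most $h$, and let $k=r+1-h$, so that $k\geq1$. Then
\begin{enumerate}
\item[$(i)$] $|\M|\geq\binom{r+1}{k}$, and
\item[$(ii)$] there is a non-zero polynomial $g$, with support contained in $\M$, which vanishes on the tensors of order $d-1$ and rank at most $k-1$.
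\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Y$ be the cone of tensors of order $d-1$ and rank at most one. Take
\begin{gather*}
A=u_1\otimes B_1+\dotsb+u_h\otimes B_h
\end{gather*}
with $u_i\in\F^{n_1-1}$ and $B_i\in Y$ general. Then some $f_M(A)$ is non-zero, and the span $W$ of $B_1,\dotsc,B_h$ is $h$-free by Lemma~\ref{L:free}(ii). In particular, $g(Z)=f(A,Z)$ is a non-zero polynomial with support contained in $\M$.

Let $Z=c_1B_1+\dotsb+c_hB_h+Z'$, where $c_i\in\F$ and $Z'\in(k-1)Y$. Then
\begin{gather*}
(A,Z)=\sum_{i=1}^h(u_i,c_i)\otimes B_i+(0,\dotsc,0,1)\otimes Z'
\end{gather*}
has rank at most $h+k-1=r$. Hence $g$ vanishes on $W+(k-1)Y$. This proves part (ii), and part (i) follows from Theorem~\ref{T:binomial}.
\end{proof}

\subsection{Tangent spaces}

In arbitrary coordinates the slices are not available. Instead, as in Terracini's lemma (see \cite{L}), we use sums of tangent spaces. We begin by bounding the rank of a Jacobian from below, by the standard method of leading monomials.

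\begin{Lemma}\label{L:Jacobian}
Let $V$ be an $m$-dimensional space of forms of degree $d\geq1$ in $a_1,\dotsc,a_n$, where $m\geq1$. Suppose that these forms are multilinear, or that $\Char(\F)$ is zero or exceeds $d$. Then there is an integer $\rho\geq1$ such that
\begin{enumerate}
\item[$(i)$] for general $a\in\F^n$, the map $V\to\F^n$, $\psi\mapsto\nabla\psi(a)$, has rank at least $\rho$;
\item[$(ii)$] $m\leq(2\rho)^d$, and $m\leq2^\rho$ in the multilinear case.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a monomial order and a basis $\psi_1,\dotsc,\psi_m$ of $V$ with distinct leading monomials $a^{\alpha_1},\dotsc,a^{\alpha_m}$ and leading coefficients $1$. Let $\rho$ be the rank over $\F$ of the matrix $E=(\alpha_{ij})$. By hypothesis, distinct integers which can occur as exponents have distinct images in $\F$. So the rows of $E$ are distinct and non-zero over $\F$, and $\rho\geq1$.

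Choose $\rho$ columns spanning the column space of $E$. Each row is determined by its entries in these columns, which are non-negative integers with sum at most $d$. Thus
\begin{gather*}
m\leq\binom{\rho+d}{d}\leq(\rho+1)^d\leq(2\rho)^d.
\end{gather*}
In the multilinear case the entries are $0$ or $1$, so $m\leq2^\rho$. This proves part (ii).

For part (i), observe that $a_j\,\partial\psi_i/\partial a_j$ equals $\alpha_{ij}a^{\alpha_i}$ plus smaller monomials. Take a non-zero $\rho\times\rho$ minor of $E$, with set of rows $I$. It is the coefficient of $\prod_{i\in I}a^{\alpha_i}$ in the corresponding minor of $(a_j\,\partial\psi_i/\partial a_j)$. The latter minor is therefore a non-zero polynomial.
\end{proof}

\begin{Proposition}\label{P:tangent}
Let $Y\subseteq\F^N$ be an admissible cone of degree $d\geq2$, and let $s\geq1$. Suppose that either
\begin{enumerate}
\item[$(a)$] $h=\lfloor(s/4)^{d/(d-1)}\rfloor$, or
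\item[$(b)$] $Y$ is multilinear, $s\geq16$ and $h=\lfloor(s\log_2s)/4\rfloor$.
\end{enumerate}
Then there is an $h$-free subspace $W$ such that, for all $k\geq1$, every polynomial vanishing on $(2s+k-1)Y$ vanishes on $W+(k-1)Y$.
\end{Proposition}

\begin{proof}
Let $\varphi$ parametrise $Y$. For points $a^{(1)},\dotsc,a^{(s)}\in\F^n$, let $W$ be the sum of the images of the differentials of $\varphi$ at these points. For $v^{(1)},\dotsc,v^{(s)}\in\F^n$ and $x\in(k-1)Y$, the expression
\begin{gather*}
x+\sum_{i=1}^s\varepsilon^{-1}\big(\varphi(a^{(i)}+\varepsilon v^{(i)})-\varphi(a^{(i)})\big)
\end{gather*}
is a polynomial in $\varepsilon$, and lies in $(2s+k-1)Y$ for $\varepsilon\neq0$. Every point of $W+(k-1)Y$ is the value of such an expression at $\varepsilon=0$. This proves the assertion about vanishing.

It remains to make $W$ $h$-free. The independence on $W$ of a given set of coordinates is an open condition on the points $a^{(i)}$. So it suffices to satisfy it for one set $\{y_j\colon j\in J\}$ with $|J|\leq h$ at a time. Let $V_0$ be the span of the $\varphi_j$ with $j\in J$, and let
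\begin{gather*}
V_i=\{\psi\in V_{i-1}\colon\nabla\psi(a^{(i)})=0\},\qquad m_i=\dim V_i.
\end{gather*}
The linear form $\sum_{j\in J}c_jy_j$ vanishes on $W$ if and only if $\sum_{j\in J}c_j\varphi_j\in V_s$. Thus we need $m_s=0$. We choose each $a^{(i)}$ in turn to be general for $V_{i-1}$, in the sense of Lemma~\ref{L:Jacobian}.

In case (a), put $\gamma=(d-1)/d\geq1/2$. As long as $m_{i-1}\geq1$, Lemma~\ref{L:Jacobian} gives $m_{i-1}-m_i\geq m_{i-1}^{1/d}/2$. By the concavity of $t\mapsto t^\gamma$,
\begin{gather*}
m_{i-1}^\gamma-m_i^\gamma\geq\gamma\,m_{i-1}^{-1/d}(m_{i-1}-m_i)\geq\tfrac14.
\end{gather*}
Since $m_0^\gamma\leq h^\gamma\leq s/4$, we get $m_s=0$.

In case (b), Lemma~\ref{L:Jacobian} gives $m_{i-1}-m_i\geq\max\{1,\log_2m_{i-1}\}$ as long as $m_{i-1}\geq1$. So there are at most $2h/\log_2h+1$ steps with $m_{i-1}>\sqrt h$, and at most $\sqrt h$ further steps before we reach zero. As $s\geq16$, we have $s\leq h\leq s^2/16$. The total number of steps is therefore at most $s/2+1+s/4\leq s$.
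\end{proof}

\subsection{Main results}

Our first main result concerns the standard coordinates. Its case $d=2$ is the lower bound of \cite[Theorem~3.1]{DKW}.

\begin{Theorem}\label{T:tensor}
Let $d\geq2$ and $r\geq0$. Let $f$ be a non-zero polynomial in the standard coordinates on $\F^{n_1}\otimes\dotsb\otimes\F^{n_d}$ which vanishes on the tensors of rank at most $r$.
\begin{enumerate}
\item[$(i)$] We have $\ell(f)\geq((r+1)!)^{1/(d-1)}$.
\item[$(ii)$] If $f$ has degree at most $\delta\geq1$ in the entries of each of the $n_1$ slices, then
\begin{gather*}
\ell(f)\geq\frac{(r+1)!}{(\delta!)^{(r+1)/\delta}}.
\end{gather*}
In particular, $\ell(f)\geq(r+1)!$ if $\delta=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $(d,r,n_1)$, ordered lexicographically. Expand $f$ as in \eqref{eq:slice}; the hypothesis of part (ii) passes to each $f_M$. If every $f_M$ vanishes on the tensors of rank at most $r$, then $n_1\geq2$, and we apply the induction hypothesis to one $f_M$. Otherwise, let $h$, $k$ and $g$ be as in Proposition~\ref{P:slice}. If $h\geq1$, then every $f_M$ vanishes on the tensors of rank at most $h-1$, and $h-1<r$.

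For part (i), it follows by induction that $\ell(f_M)\geq(h!)^{1/(d-1)}$ for all $M\in\M$; this is trivially true if $h=0$. We claim that
\begin{gather*}
|\M|^{d-2}\geq k!.
\end{gather*}
If $d=2$, then every vector has rank at most one, so $g\neq0$ forces $k=1$. If $d\geq3$, then the induction hypothesis gives $|\M|\geq\ell(g)\geq(k!)^{1/(d-2)}$. This proves the claim. Together with Proposition~\ref{P:slice}(i), it yields
\begin{gather*}
|\M|^{d-1}\geq\binom{r+1}{k}k!=\frac{(r+1)!}{h!}.
\end{gather*}
Therefore $\ell(f)\geq|\M|\,(h!)^{1/(d-1)}\geq((r+1)!)^{1/(d-1)}$.

For part (ii), choose a term of $g$. It involves at most $\delta$ variables, and $g$ is not identically zero on the corresponding coordinate subspace. That subspace consists of tensors of rank at most $\delta$, so $k\leq\delta$. Since $(m!)^{1/m}$ increases with $m$, we get $k!\leq(\delta!)^{k/\delta}$. Hence, by induction and Proposition~\ref{P:slice}(i),
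\begin{gather*}
\ell(f)\geq\binom{r+1}{k}\frac{h!}{(\delta!)^{h/\delta}}
=\frac{(r+1)!}{k!\,(\delta!)^{h/\delta}}\geq\frac{(r+1)!}{(\delta!)^{(r+1)/\delta}}.\qedhere
\end{gather*}
\end{proof}

Our second main result holds in every system of linear coordinates, because its hypotheses do not depend on that choice.

\begin{Theorem}\label{T:secant}
Let $Y$ be an admissible cone of degree $d\geq2$, and let $f\neq0$ vanish on $rY$. Then, as $r\to\infty$,
\begin{enumerate}
\item[$(i)$] $\log\ell(f)\geq\dfrac{r\log r}{d-1}-O(r\log\log r)$;
\item[$(ii)$] if $Y$ is multilinear, $\log\ell(f)\geq r\log\log r-O(r\log\log\log r)$.
\end{enumerate}
The implied constants are absolute.
\end{Theorem}

\begin{proof}
Let $2s\leq r$ and $k=r+1-2s$, and let $h$ be as in Proposition~\ref{P:tangent}. By that proposition and Theorem~\ref{T:binomial},
\begin{gather*}
\ell(f)\geq\binom{h+k}{k}\geq\Big(\frac hk\Big)^k.
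\end{gather*}

For part (i), take $s=\lfloor r/\log r\rfloor$ and use case (a). Then $k=r-O(r/\log r)$. Since $d/(d-1)\leq2$, we also have
\begin{gather*}
\log(h/k)\geq\frac{d}{d-1}\log(s/4)-\log r-O(1)\geq\frac{\log r}{d-1}-O(\log\log r).
\end{gather*}
Multiplying by $k$ gives the result.

For part (ii), take $s=\lfloor r/\log\log r\rfloor$ and use case (b). Now $k=r-O(r/\log\log r)$ and $\log(h/k)\geq\log\log r-O(\log\log\log r)$, and we again multiply by $k$.
\end{proof}

We record two consequences.

\begin{Corollary}\label{C:order}
Fix $d\geq2$, and consider tensors, alternating tensors or symmetric tensors of order $d$. In the symmetric case, assume that $\Char(\F)$ is zero or exceeds $d$. When the underlying vector spaces have large enough dimension in terms of $r$, the shortest non-zero polynomial in the entries which vanishes on the tensors of rank at most $r$ has $r^{\Theta(r)}$ terms. The lower bound holds in all dimensions and in all linear coordinates.
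\end{Corollary}

\begin{proof}
The lower bound is Theorem~\ref{T:secant}(i). For the upper bound, we exhibit a matrix of distinct coordinates which has bounded rank on the cone.

For tensors, an $(r+1)\times(r+1)$ submatrix of a flattening has rank at most one on the cone. So does the matrix of coordinates corresponding to $a_ia_j^{d-1}$, with $1\leq i\leq r+1<j\leq2r+2$, for symmetric tensors. In both cases the determinant vanishes on $rY$ and has $(r+1)!$ terms.

For alternating tensors, choose $dr+1$ indices $i$, and $dr+1$ distinct sets $I$ of $d-1$ larger indices. The matrix of coordinates labelled by the sets $\{i\}\cup I$ has rank at most $d$ on the cone, by Laplace expansion along the column $i$. Its determinant vanishes on $rY$ and has $(dr+1)!$ terms.
\end{proof}

\begin{Corollary}
Let $f$ be a non-zero polynomial with at most $t$ terms in any linear coordinates on a space of tensors of order $d\geq 2$. For fixed $d$, the polynomial $f$ is non-zero at some tensor of rank $O(\log t/\log\log t)$, and this order is best possible. Uniformly in $d$, it is non-zero at some tensor of rank at most $(1+o(1))\log t/\log\log\log t$.
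\end{Corollary}

\begin{proof}
The two upper bounds follow from the two parts of Theorem~\ref{T:secant}. The minors of a flattening show that the first cannot be improved.
\end{proof}

By Theorem~\ref{T:secant}(ii), tensors have no equations of merely exponential length, however fast their order grows with $r$. Symmetric tensors behave differently, so multilinearity is essential there.

\begin{Example}\label{E:Hankel}
Let $\Char(\F)=0$, and let $Y\subseteq\F^{2r+1}$ be the cone of degree $2r$ given by $y_i=a_1^{2r-i}a_2^i$ for $0\leq i\leq2r$. The Hankel matrix $(y_{i+j})_{0\leq i,j\leq r}$ has rank at most one on $Y$, so its determinant vanishes on $rY$. This determinant is a non-zero form of degree $r+1$ in $2r+1$ variables, and so has at most $\binom{3r+1}{r+1}<2^{3r+1}$ terms.
\end{Example}

We close by pointing out what our results leave undecided.

\begin{Remark}\label{R:final}
For $d\geq3$, we do not know whether the minimum in Theorem~\ref{T:tensor}(i) is exactly $(r+1)!$. Part (ii) of that theorem shows that the minors of a flattening are shortest among the polynomials which are linear in each slice. Likewise, Draisma, Kahle and Wiersig suspect that the bound $(r+1)!$ for matrices survives any linear change of coordinates \cite[Remark~3.4]{DKW}. The case $d=2$ of Theorem~\ref{T:secant}(i) confirms this only up to a factor $r^{o(r)}$.
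\end{Remark}

\end{document}
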